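\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{qest*}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\let\epsilon\varepsilon

\title[Fundamental groups that share a Ricci limit]{The fundamental groups that share\\ a non-collapsed Ricci limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\ge4$, we determine which groups are the fundamental groups of non-collapsed sequences of closed manifolds with a lower Ricci bound and a common Gromov--Hausdorff limit. Finitely many finitely presented groups arise in this way if and only if they surject onto one finitely presented group with kernels generated by torsion. For $n\ge6$ the Ricci curvature can be bounded on both sides. Under the condition $\Ric\ge n-1$, any finitely many finite groups share a limit in large dimension, and any finitely many finite cyclic groups share one in dimension $4$. This extends an example of Brena, in which the groups are $\ZZ/2\ZZ$ and the trivial group.
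\end{abstract}

\maketitle

\section*{Introduction}

The theory of Cheeger and Colding \cite{CC} describes the Gromov--Hausdorff limits $X$ of closed connected $n$-manifolds $M_i$ with
\begin{equation}\label{bounds}
\Ric_{M_i}\ge-(n-1),\qquad \mathrm{diam}(M_i)\le D,\qquad \vol(M_i)\ge v_0>0.
\end{equation}
These bounds allow only finitely many fundamental groups \cite{An}. For large $i$ there is a surjection $\pi_1(M_i)\to\pi_1(X)$ \cite{SW,PW}, which need not be injective \cite{Ot}. Pan \cite{Pan} asked whether $X$ nevertheless determines $\pi_1(M_i)$ for large $i$. It does when $n\le3$ (see \cite{Si} for $n=3$).

Brena \cite{Br} showed that it does not when $n=4$. He found two sequences with $\Ric\ge0$ and the same limit, one simply connected and one with fundamental group $\ZZ/2\ZZ$. Bellati and Bustamante \cite{BB} then gave Ricci-flat examples in dimension $4$, for the same pair of groups and for the pair $\ZZ/2\ZZ$, $(\ZZ/2\ZZ)^2$. In a different context, the hyperconifold transitions of Davies \cite{Da} connect certain Calabi--Yau threefolds with different finite fundamental groups through a singular variety.

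We say that a group $G$ \emph{occurs at $X$ in dimension $n$} if $X$ is the limit of a sequence satisfying \eqref{bounds}, for some $D$ and $v_0$, with $\pi_1(M_i)\cong G$ for all $i$. By \cite{An} and volume convergence, only finitely many groups occur at a given space.

\begin{qest*}
Which finite families of groups occur at a common space $X$?
\end{qest*}

Our first result is a complete answer.

\begin{mainthm}\label{A}
Let $n\ge4$ and let $Q,G_1,\dots,G_\ell$ be finitely presented groups. The following are equivalent.
\begin{itemize}
\item[(i)] There is a compact metric space $X$ with $\pi_1(X)\cong Q$ at which all of $G_1,\dots,G_\ell$ occur in dimension $n$.
\item[(ii)] Each $G_j$ has a surjection onto $Q$ whose kernel is generated by elements of finite order.
\end{itemize}
If {\rm(ii)} holds, and either $n\ge6$ or the kernels are generated by elements of order $2$, then the manifolds in {\rm(i)} can be chosen with $|\Ric|\le n-1$.
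\end{mainthm}

For instance, every finite group, every finitely generated Coxeter group and $SL_3(\ZZ)$ share a limit with the trivial group, already in dimension $4$. The implication (i)$\Rightarrow$(ii) comes from the arguments of \cite{An,SW,PW}. The new part is the converse.

The examples of \cite{Br} have non-negative Ricci curvature. We consider the stronger condition $\Ric\ge n-1$. It forces the groups to be finite, and in large dimension it imposes nothing else.

\begin{mainthm}\label{B}
Let $\Gamma$ be a finite group and let $n\ge|\Gamma|^2+4|\Gamma|$. There is a compact space at which every quotient of $\Gamma$ occurs in dimension $n$, through manifolds with $\Ric\ge n-1$.
\end{mainthm}

Taking for $\Gamma$ a direct product, we obtain any finite family of finite groups. The dimension has to depend on $\Gamma$, because it bounds the number of generators \cite{KW}. For cyclic groups we reach the optimal range of dimensions.

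\begin{mainthm}\label{C}
Let $n\ge4$ and $k\ge2$. For $c>0$ small enough, let $X$ be the $(n-3)$-fold spherical suspension of the round lens space $cL(k^2,k-1)$. Then, for every divisor $d$ of $k$, the group $\ZZ/d\ZZ$ occurs at $X$ in dimension $n$, through manifolds with $\Ric\ge n-1$.
\end{mainthm}

After rescaling, the case $n=4$, $k=2$ gives the theorem of \cite{Br}. We leave open the classification under two-sided Ricci bounds when $n=4,5$, and the classification of infinite groups under the condition $\Ric\ge0$.

\subsection*{Overview of the examples}
As in \cite{Br}, the limit has conical singularities which can be smoothed in several ways. We encode a smoothing by a \emph{filling} of the cross-section, that is, a manifold with positive Ricci curvature and convex boundary. This point of view goes back to Perelman \cite{Pe}; see also \cite{CN,Bu,Re}.

\begin{itemize}
\item[(a)] We show that fillings of two lens spaces can be composed into a filling of a third one, with control on the fundamental group. Starting from quotients of Gibbons--Hawking spaces, we get a filling of $L(k^2,k-1)$ with group $\ZZ/d\ZZ$ for each $d\mid k$. The case $d=1$ is essentially due to Zhou \cite{Zh}. From that paper we take the idea of using a thin disc bundle over a $2$-orbifold, and we treat its singular points in the manner of \cite{Pe}.
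\item[(b)] For a finite group $\Gamma$, we build a manifold with fundamental group $\Gamma$ and one almost convex boundary component for each cyclic subgroup. The metric is a doubly warped product near the boundary, in the spirit of \cite{Ot,SY}. Each component has one filling which kills the subgroup and one which preserves it.
\item[(c)] For Theorem \ref{A}, we write all the $G_j$ as quotients of one finitely presented group by torsion elements, and we attach singularities to these elements. For two-sided bounds we use the singularities of \cite{Da}.
\end{itemize}

\section*{Fillings and suspensions}

Second fundamental forms are taken with respect to the outer normal, so that Euclidean balls have $\II>0$. Let $(Y,h)$ be closed and connected, of dimension $m\ge2$, and let $\kappa\ge0$. A compact connected manifold $W$ with $\partial W=Y$ is a \emph{$\kappa$-filling} of $(Y,h)$ if it admits a metric with $\Ric>0$ which induces $h$ and has $\II>\kappa h$. A \emph{filling} is a $0$-filling. Every filling is a $\kappa$-filling for some $\kappa>0$, and a $\kappa$-filling of $(Y,h)$ is a $(\kappa/\lambda)$-filling of $(Y,\lambda^2h)$.

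For $q\ge0$, the $(q+1)$-fold spherical suspension of $cY$ is the space $[0,\pi/2]\times Y\times S^q$, with $Y$ collapsed at $r=0$ and $S^q$ collapsed at $r=\pi/2$, endowed with
\begin{equation}\label{susp}
dr^2+c^2\sin^2(r)\,h+\cos^2(r)\,ds_q^2 .
\end{equation}

\begin{thm}\label{thm:susp}
Let $W$ be a filling of $(Y,h)$. Assume that $\Ric_h>0$ and that $\pi_1(Y)\to\pi_1(W)$ is onto. Let $q\ge0$, $n=m+q+1$ and
\[
M=(W\times S^q)\cup(Y\times D^{q+1}).
\]
Then $\pi_1(M)\cong\pi_1(W)$. For every small enough $c>0$, there are metrics $g_i$ on $M$ with the following properties.
\begin{itemize}
\item $\Ric_{g_i}>n-1-1/i$.
\item $g_i$ coincides with \eqref{susp} on $\{r\ge1/i\}$.
\item $(M,g_i)$ converges to the $(q+1)$-fold spherical suspension of $cY$.
\end{itemize}
\end{thm}

When $q=0$, the manifold $M$ is the double of $W$. The part $\{r\le\pi/3\}$ of one half is a copy of $W$, which we call a \emph{cap}. Near the boundary of a cap, the metric depends neither on $i$ nor on $W$.

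\subsection*{Gluing and deforming}
We use Perelman's gluing theorem \cite[Section 4]{Pe} in the following form; see \cite[Theorem A, Corollary B and Section 2]{RW}.

\begin{lem}\label{glue}
Let two compact manifolds with $\Ric>\lambda$ be glued by an isometry between boundary components along which $\II_1+\II_2>0$. Then the glued metric can be smoothed, keeping $\Ric>\lambda$. The change can be made arbitrarily small in $C^0$, and supported arbitrarily close to these components.
\end{lem}

The next lemma is a variant of a construction of Colding and Naber \cite{CN}. For its last assertion, see also \cite{Bu}.

\begin{lem}\label{neck}
Let $\kappa>0$ and let $(h_s)_{s\in[0,1]}$ be a smooth path of metrics on $Y$ with constant volume and $\Ric_{h_s}>(m-1)\kappa^2$. Then every $\kappa$-filling of $(Y,h_0)$ is a $\kappa$-filling of $(Y,h_1)$. In particular, two metrics joined by a path of metrics with $\Ric>0$ have the same fillings.
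\end{lem}

\begin{proof}
By Moser's theorem we may assume that the volume form of $h_s$ is constant. Then $B=\frac12h_s^{-1}\partial_sh_s$ is trace-free. Choose $\kappa_1>\kappa$ and $\eta>0$ such that the given filling $W$ is a $\kappa_1$-filling and $\Ric_{h_s}\ge(m-1+\eta)\kappa_1^2$. For small $\sigma>0$, set $\alpha=\sigma^{3/2}$ and consider
\[
dt^2+g_t,\qquad g_t=\phi(t)^2h_{\sigma\log t},\qquad \phi(t)=\kappa_1t^{1-\alpha},\qquad 1\le t\le e^{1/\sigma}.
\]
We have $\kappa_1e^{-\sqrt\sigma}\le\phi/t\le\kappa_1$, and the shape operator of the slices is $S=t^{-1}((1-\alpha)\mathrm{Id}+\sigma B)$. For a unit vector $\xi$ tangent to $Y$,
\begin{align*}
\Ric(\partial_t,\partial_t)&=-\partial_t\tr S-|S|^2=t^{-2}\big(m\alpha(1-\alpha)-\sigma^2|B|^2\big),\\
\Ric(\partial_t,\xi)&=(\mathrm{div}_{g_t}S)(\xi)=t^{-2}O(\sigma),\\
\Ric(\xi,\xi)&=\Ric_{g_t}(\xi,\xi)-\langle(\partial_tS+(\tr S)S)\xi,\xi\rangle\ge t^{-2}\big(\eta+O(\sigma)\big).
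\end{align*}
Since $\sigma^2=o(\alpha)$, the Ricci tensor is positive for small $\sigma$.

At $t=1$ we have $S=\mathrm{Id}+O(\sigma)$, whereas $W$, rescaled by $\kappa_1$, has principal curvatures larger than $1$. So Lemma \ref{glue} attaches this cylinder to $W$. At the other end $\phi S=\kappa_1e^{-\sqrt\sigma}(\mathrm{Id}+O(\sigma))>\kappa$ for small $\sigma$, and rescaling proves the first assertion. For the last one, normalize the volumes and take $\kappa$ small.
\end{proof}

\begin{lem}\label{perturb}
Let $(W,g)$ be compact and connected, with boundary $(Y,h)$ satisfying $\Ric_h>0$. If $\Ric_g\ge0$ and $\II>0$, or if $\Ric_g>0$ and $\II\ge0$, then $W$ is a filling of $(Y,h)$.
\end{lem}

\begin{proof}
The Ricci tensor of $e^{-2\epsilon\psi}g$ is
\[
\Ric_g+\epsilon\big((m-1)\nabla^2\psi+(\Delta\psi)g\big)+O(\epsilon^2).
\]
In the first case take $\psi=e^{\lambda\chi}$, where $\chi$ has no critical points; such a function exists because $\partial W\ne\emptyset$. The coefficient of $\epsilon$ is at least $\psi(\lambda^2|\nabla\chi|^2-O(\lambda))g$, which is positive for large $\lambda$. In the second case take any $\psi$ with negative outer normal derivative. In both cases $\Ric>0$ and $\II>0$ for small $\epsilon>0$, and Lemma \ref{neck} restores the boundary metric.
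\end{proof}

\subsection*{Proof of Theorem \ref{thm:susp}}
The fundamental group is given by the Seifert--van Kampen theorem. Let $g_W$ be a metric as in the definition of a filling, and solve $\Delta\chi=-1$ on $W$ with $\chi=0$ on $Y$. Take $c$ so small that
\[
\II_{g_W}>ch,\qquad \Ric_h\ge(m-1)c^2,\qquad nc\max|\nabla\chi|<1 .
\]
Then \eqref{susp} has $\Ric\ge n-1$. For small $s>0$, put $a=c\sin s$ and $\psi=1+na^2\chi$, and give $W\times S^q$ the metric $a^2g_W+\cos^2(s)\psi^2ds_q^2$.

With respect to $a^2g_W$ we have $\Delta\psi=-n$, $|\nabla\psi|=O(a)$ and $|\nabla^2\psi|=O(1)$. By the warped product formulas, the Ricci curvature along $W$ tends to $+\infty$ as $s\to0$. Along $S^q$ it is at least $n/\psi>n-1$ for small $s$.

The principal curvatures of the boundary exceed $c/a>\cot s$ along $Y$. Along $S^q$ they are at least $-na\max|\nabla\chi|>-\tan s$. Hence Lemma \ref{glue} attaches $W\times S^q$ to the region $\{r\ge s\}$ of \eqref{susp}, keeping $\Ric>n-1-1/i$. As $s=s_i\to0$, the copies of $W$ shrink to points and $\psi\cos s\to1$, which gives the convergence.\qed

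\section*{Fillings of lens spaces}

\begin{thm}\label{thm:lens}
Let $k\ge2$ and let $d$ divide $k$. The round lens space $L=L(k^2,k-1)$ has a filling $W$ such that $\pi_1(W)\cong\ZZ/d\ZZ$ and $\pi_1(L)\to\pi_1(W)$ is onto.
\end{thm}

\subsection*{Thin lens spaces}
Let $\TT^2=\RR^2/2\pi\ZZ^2$. For linearly independent primitive vectors $u,v\in\ZZ^2$, let $(\theta_u,\theta_v)$ be the coordinates of $\RR^2$ in the basis $(u,v)$. We obtain $L(u,v)$ from $[0,\pi/2]\times\TT^2$ by collapsing the circles of direction $v$ at $s=0$ and those of direction $u$ at $s=\pi/2$. Unless otherwise stated, it carries the round metric
\[
ds^2+\cos^2(s)\,d\theta_u^2+\sin^2(s)\,d\theta_v^2 .
\]
Thus $L(u,v)$ is the quotient of $S^3$ by a free action of the cyclic group $\ZZ^2/\langle u,v\rangle$.

A filling $W$ of $L(u,v)$ has \emph{type} $\Lambda$ if the map $\ZZ^2=\pi_1(\TT^2)\to\pi_1(W)$ is onto with kernel $\Lambda$. Subgroups of a cyclic group are characteristic, so the type does not depend on how $\partial W$ is identified with $L(u,v)$.

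Given $R\in(0,\pi/2)$, fix $\eta\in(0,1/4)$ with $1-\eta>\cos^2R$. For $\tau\in(0,\infty]$ set
\[
F_\tau(y)=y\Big(1+\frac{y^2}{\tau^2}\Big)^{-\eta/2},\qquad
\beta=\frac{yF_\tau'}{F_\tau}=1-\frac{\eta y^2}{\tau^2+y^2}\in(1-\eta,1].
\]
The function $F_\tau$ is odd, and $F_\tau'(0)=1$. It decreases to $0$ uniformly on $[0,1]$ as $\tau\downarrow0$. It is concave for $y\ge0$, because $y^2F_\tau''/F_\tau=y\beta'+\beta(\beta-1)\le0$. Therefore $f(s)=F_\tau(\sin s)$ satisfies
\begin{equation}\label{f}
f'/f=\beta\cot s,\qquad -f''/f\ge\beta .
\end{equation}

\begin{lem}\label{thin}
Let $W$ be a filling of $L(u,v)$. If $\tau$ is small enough, then $W$ is a $(\cos R)$-filling for the metric
\[
h_\tau=ds^2+\cos^2(s)\,d\theta_u^2+F_\tau(\sin s)^2\,d\theta_v^2 .
\]
\end{lem}

\begin{proof}
The curvature operator of $h_\tau$ has eigenvalues $1$, $-f''/f$ and $(f'/f)\tan s$. By \eqref{f}, $\Ric_{h_\tau}\ge2(1-\eta)>2\cos^2R$ for every $\tau$.

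For $\sigma\in[\tau,\infty]$ let $\lambda_\sigma=(\vol(h_\tau)/\vol(h_\sigma))^{1/3}\le1$. The metrics $\lambda_\sigma^2h_\sigma$ depend smoothly on $\sigma^{-2}$, have constant volume, and satisfy the same Ricci bound. The metric $h_\infty$ is round, and $\lambda_\infty\to0$ as $\tau\to0$. So, for small $\tau$, $W$ is a $(\cos R)$-filling for $\lambda_\infty^2h_\infty$, and Lemma \ref{neck} applies.
\end{proof}

\subsection*{Composition of fillings}

\begin{prop}\label{compose}
Let $u,v,w\in\ZZ^2$ be primitive and pairwise linearly independent. If $L(u,v)$ has a filling of type $\Lambda$ and $L(v,w)$ has one of type $\Lambda'$, then $L(u,w)$ has a filling of type $\Lambda+\Lambda'$.
\end{prop}

\begin{proof}
\emph{Step 1: the disc bundle.} We may change the signs of $u$ and $w$, and choose integral coordinates $(\theta,\psi)$, so that
\[
v=(1,0),\quad u=(p_0,q_0),\quad w=(p_1,q_1),\qquad q_0,q_1>0,\quad p_0/q_0\ne p_1/q_1 .
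\]
Choose smooth functions $A$ and $b$ on $[0,1]$, with $b>0$ and $b''\le-b$ on $(0,1)$, such that
\[
(A,b)=\Big(-\frac{p_0}{q_0},\frac{\sin x}{q_0}\Big)\ \text{ near }0,\qquad
(A,b)=\Big(-\frac{p_1}{q_1},\frac{\sin(1-x)}{q_1}\Big)\ \text{ near }1 .
\]
To get $b$, mollify the minimum of the two sine functions with a narrow even kernel, and divide by the constant by which this multiplies them. The orbifold metric $g_B=dx^2+b^2d\psi^2$ has Gauss curvature $K_B\ge1$.

Let $\rho>0$ be small. Let $E$ be $[0,7\rho]\times[0,1]\times\TT^2$, with coordinates $(r,x,\theta,\psi)$, where the directions $v$, $u$, $w$ are collapsed over $\{r=0\}$, $\{x=0\}$, $\{x=1\}$ respectively. This is an orbifold with boundary $L(u,w)$. It is smooth away from the two points $(r,x)=(0,0)$ and $(0,1)$, whose links are $L(u,v)$ and $L(v,w)$. We consider the metrics
\begin{equation}\label{bundle}
dr^2+f(r)^2\omega^2+\phi(r)^2g_B,\qquad\omega=d\theta+A\,d\psi,
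\end{equation}
with $\phi$ close to $1$ and $f\le1$.

The slices $\{r=\mathrm{const}\}$ are locally circle bundles with geodesic fibres. Up to $O(f)$, their Ricci tensor is $K_B/\phi^2$ on $\ker\omega$ and $0$ on the fibres. Their shape operator is $\phi'/\phi$ on $\ker\omega$ and $f'/f$ on the fibres, and it is divergence-free. Hence, up to an error $O(f)$ which involves no derivative of $f$, the Ricci tensor of \eqref{bundle} is diagonal, with eigenvalues
\begin{equation}\label{eig}
-\frac{f''}{f}-2\frac{\phi''}{\phi},\qquad
-\frac{f''}{f}-2\frac{f'\phi'}{f\phi},\qquad
\frac{K_B-(\phi')^2}{\phi^2}-\frac{\phi''}{\phi}-\frac{f'\phi'}{f\phi}.
\end{equation}

The constants are chosen in the following order. First comes $\rho$. Next we take $R<\rho$ such that the formulas for $(A,b)$ hold within distance $2R$ of the endpoints. Then we fix $\eta$ as above, and finally we take $\tau$ small.

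\emph{Step 2: the warping functions.} On $[0,\rho]$ let $f=F_\tau(\sin r)$ and $\phi=\cos r$. The metric is smooth along $\{r=0\}$, away from the two singular points. By \eqref{f}, the quantities \eqref{eig} are at least $2$. So $\Ric>0$ for small $\tau$.

On $[\rho,7\rho]$ let $\epsilon=F_\tau(\sin\rho)$ and
\[
f=\epsilon\sqrt{r/\rho},\qquad\phi=\cos\rho-2\rho(r-\rho)+\tfrac14(r-\rho)^2 .
\]
Here $-f''/f=1/(4r^2)$, $f'/f=1/(2r)$, $\phi=1+O(\rho^2)$ and $-2r\le\phi'\le r/2$. The first two quantities in \eqref{eig} are at least $1/(4r^2)-O(1)$, and the third is at least $1-\frac12-\frac14-O(\rho^2)$. They are positive for small $\rho$, and they do not depend on $\epsilon$.

On this second piece we also change the connection. Let $A_1$ have the same endpoint values as $A$ and satisfy $A_1'=\mu b$, with $\mu$ constant. Note that $\mu\ne0$. We replace $A$ by $A+\chi(r)(A_1-A)$, where $\chi=0$ for $r\le2\rho$ and $\chi=1$ for $r\ge6\rho$. In orbifold charts of the base, $\omega$ has the form $d\vartheta+\alpha$, with $\vartheta$ a fibre coordinate and $\alpha$ a smooth $1$-form independent of $\epsilon$. In the coordinate $\epsilon\vartheta$, the metric converges smoothly, as $\epsilon\to0$, to the warped product with Ricci eigenvalues \eqref{eig}. So $\Ric>0$ here as well, for small $\tau$.

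At $r=\rho$ both derivatives jump downwards, because $\beta\cot\rho>1/(2\rho)$ and $-\sin\rho>-2\rho$. Lemma \ref{glue} therefore joins the two pieces.

\emph{Step 3: the singular points.} Near $(r,x)=(0,0)$ we have $\omega=d\theta_v$ and $\psi=q_0\theta_u$. The metric is
\[
dr^2+\cos^2(r)\big(dx^2+\sin^2(x)\,d\theta_u^2\big)+F_\tau(\sin r)^2d\theta_v^2 .
\]
The first two terms describe a hemisphere of $S^3$. We use its polar coordinates $(t,s)$, defined by $\cos t=\cos r\cos x$ and $\sin t\sin s=\sin r$. The metric becomes
\[
dt^2+\sin^2(t)\big(ds^2+\cos^2(s)\,d\theta_u^2\big)+F_\tau(\sin t\sin s)^2d\theta_v^2 .
\]
Remove $\{t<R\}$. Since $F_\tau(\lambda y)=\lambda F_{\tau/\lambda}(y)$, the new boundary is $L(u,v)$ with the metric $\sin^2(R)\,h_{\tau/\sin R}$. Its principal curvatures are $-\cot R$, $-\cot R$ and $-\beta\cot R$.

By Lemma \ref{thin}, for small $\tau$ the given filling has a metric with $\Ric>0$, with this boundary metric, and with principal curvatures larger than $\cot R$. We attach it by Lemma \ref{glue}, and we do the same at the other singular point.

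We have obtained a smooth manifold $W$ with $\Ric>0$. The complement of the two balls in $E$ has fundamental group $\ZZ^2/\langle u,v,w\rangle$. By the Seifert--van Kampen theorem, $\pi_1(W)=\ZZ^2/(\Lambda+\Lambda')$.

\emph{Step 4: the boundary.} At $r=7\rho$ we have $f'>0$ and $\phi'=\rho>0$, so $\II>0$. There $d\omega$ is $\mu$ times the area form of $g_B$. The Ricci eigenvalues of the boundary metric are thus
\[
\frac{f^2\mu^2}{2\phi^4}\qquad\text{and}\qquad\frac{K_B}{\phi^2}-\frac{f^2\mu^2}{2\phi^4},
\]
which are positive for small $\tau$. By Hamilton's theorem \cite{Ha}, the normalized Ricci flow joins this metric, through metrics with $\Ric>0$, to a $\TT^2$-invariant metric of constant curvature. On the universal cover the torus becomes a maximal torus of $SO(4)$. So the limit is the round metric of $L(u,w)$, up to scale and diffeomorphism, and Lemma \ref{neck} concludes the proof.
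\end{proof}

\subsection*{Proof of Theorem \ref{thm:lens}}
For $d\ge1$ put
\[
u=(1,0),\qquad u_d=(d+1,d^2),\qquad\Lambda_d=\ZZ\times d\ZZ .
\]
The deck group of $S^3\to L(u,u_d)$ is generated by $\mathrm{diag}(\zeta^{-d-1},\zeta)$, where $\zeta=e^{2\pi i/d^2}$. The $(d-1)$-th power of this element is the generator $\mathrm{diag}(\zeta,\zeta^{d-1})$. So $L(u,u_d)=L(d^2,d-1)$.

The $d$-th roots of unity $\xi$ act freely on the simply connected surface $\{xy=z^d+1\}\subset\CC^3$ by $(x,y,z)\mapsto(\xi x,\xi^{-1}y,\xi z)$. The quotient carries a complete Ricci-flat metric, covered by a Gibbons--Hawking metric, which is smoothly asymptotic to the flat cone over $L(d^2,d-1)$ \cite{Su,Wr}. For $d=1$ it is $\RR^4$. By Lemmas \ref{perturb} and \ref{neck}, a large compact piece of this space is a filling of $L(u,u_d)$ with group $\ZZ/d\ZZ$. Its universal cover has connected boundary, so $\ZZ^2$ surjects onto this group. The kernel has index $d$ and contains $u$, so the type is $\Lambda_d$.

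This settles the case $d=k$. Let now $d$ be a proper divisor of $k$. Then $u,u_d,u_k$ are pairwise independent and $\Lambda_k\subset\Lambda_d$. Proposition \ref{compose}, applied to $(u_d,u,u_k)$, gives a filling of $L(u_d,u_k)$ of type $\Lambda_d+\Lambda_k=\Lambda_d$. Applied to $(u,u_d,u_k)$, it then gives a filling of $L(u,u_k)$ of type $\Lambda_d$.\qed

\section*{Fillings for an arbitrary finite group}

\begin{thm}\label{thm:finite}
Let $\Gamma$ be a non-trivial finite group and let $n\ge|\Gamma|^2+4|\Gamma|$. There are closed $(n-1)$-manifolds $(Y_C,h_C)$ with $\Ric>0$ and $\pi_1(Y_C)=C$, one for each cyclic subgroup $C\le\Gamma$, with the following properties.
\begin{itemize}
\item Each $(Y_C,h_C)$ has a simply connected filling $W_C^-$, and a filling $W_C^+$ for which $\pi_1(Y_C)\to\pi_1(W_C^+)$ is an isomorphism.
\item For every $\delta>0$ there is a compact $n$-manifold $\Omega$ with $\Ric>0$, with boundary $\bigsqcup_C(Y_C,h_C)$, and with principal curvatures larger than $-\delta$. Its fundamental group is $\Gamma$, and $Y_C\subset\Omega$ induces the inclusion $C\le\Gamma$, up to conjugation.
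\end{itemize}
\end{thm}

\subsection*{The cross-sections}
Embed $\Gamma$ in $K=SU(|\Gamma|+1)$ by the sum of the regular representation and the inverse of its determinant. Give $K$ a bi-invariant metric $g_K$ with $\Ric\ge1$, and let $b=\dim K=|\Gamma|^2+2|\Gamma|$. Let $S^{a+1}$ be the unit sphere of $\CC[\Gamma]\oplus\RR^j$, where $\Gamma$ acts trivially on $\RR^j$ and $j\ge1$ is chosen so that $a+1+b=n$. Note that $a\ge3$.

For a cyclic subgroup $C$, let $x_C\in S^{a+1}$ be the normalized indicator function of $C$. Its stabilizer is exactly $C$, and different subgroups give different orbits. The group $C$ acts on the unit sphere $S^a$ of the tangent space at $x_C$, and on $K$ by left multiplication. We set
\[
Y_C=(S^a\times K)/C,\qquad h_C=ds_a^2+g_K .
\]
A finite cyclic subgroup of a torus lies in a circle subgroup, so there is a circle $H$ with $C\le H\le K$. The tangent representation of $C$ is a sum of trivial representations and complex characters, and each of them extends to $H$. Thus the action of $C$ on $S^a\times K$ extends to a free isometric action of $H$.

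\subsection*{The two fillings}
Give the discs $D^{a+1}$ and $D^2$ the metrics of unit hemispheres. By Lemma \ref{perturb}, $W_C^+=(D^{a+1}\times K)/C$ is a filling, and it has the required fundamental group.

For the other filling we use the quotient construction of Cheeger \cite{Ch}. Let $H$ rotate $D^2$ through a character with kernel $C$, and set
\[
W_C^-=(S^a\times K\times D^2)/H .
\]
This manifold is simply connected. Its boundary is totally geodesic and diffeomorphic to $Y_C$.

We claim that $(S^a\times K\times F)/H$ has $\Ric>0$ when $F$ is $D^2$, and also when $F$ is the circle $\partial D^2$ rescaled to any radius. The product has non-negative sectional curvature. By O'Neill's formula, it suffices to show that, for horizontal $\xi\ne0$, the non-negative form $J_\xi=\mathrm{Rm}(\cdot,\xi,\xi,\cdot)$ does not vanish on the horizontal hyperplane. If $\xi$ has a non-zero component along $S^a$ or $K$, then $J_\xi$ has rank at least $2$, and we are done. Otherwise $\xi$ is tangent to $F$, which is possible only for $F=D^2$. In this case the horizontal hyperplane projects onto $TD^2$, because $H$ acts freely on $K$, and we are done again.

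As the radius of the circle goes from $1$ to $\infty$, the quotient metrics on $Y_C$ join the metric of $\partial W_C^-$ to $h_C$. By Lemmas \ref{perturb} and \ref{neck}, $W_C^-$ is a filling of $(Y_C,h_C)$.

\subsection*{Proof of Theorem \ref{thm:finite}}
It remains to build $\Omega$. Remove from $S^{a+1}$ disjoint balls of a small radius $\rho$, centred at the points of the orbits $\Gamma x_C$. Multiply the result by $(K,\epsilon^2g_K)$, where $\epsilon<\sin\rho$, and divide by the free diagonal action of $\Gamma$. The quotient has $\Ric>0$ and the required topology. Its boundary metrics are $\sin^2(\rho)ds_a^2+\epsilon^2g_K$, with principal curvatures $-\cot\rho$ along $S^a$ and $0$ along $K$.

Fix $c_0\in(\cos\rho,1)$. For small $\gamma>0$ let $t_1=(1+\gamma^2)\sin(\rho)/c_0$. On $[t_0,t_1]\times Y_C$ consider
\[
dt^2+\phi^2ds_a^2+f^2g_K,\qquad\phi=\sin(\rho)\,(t/t_1)^{1+\gamma^2},\qquad f=\epsilon\,(t/t_1)^\gamma,
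\]
where $t_0$ is defined by $f(t_0)=\phi(t_0)$. On this interval $0<\phi'\le c_0$ and $f\le\phi\le t$. The three factors are orthogonal for the Ricci tensor. For unit vectors $\xi$ tangent to $S^a$ and $\xi'$ tangent to $K$,
\begin{align*}
t^2\Ric(\partial_t,\partial_t)&=b\gamma(1-\gamma)-a\gamma^2(1+\gamma^2),\\
t^2\Ric(\xi,\xi)&\ge(a-1)(1-c_0^2)-(1+\gamma^2)(\gamma^2+b\gamma),\\
t^2\Ric(\xi',\xi')&\ge1-\gamma\big(b\gamma-1+a(1+\gamma^2)\big).
\end{align*}
We fix $\gamma$, independently of $\epsilon$, so that the right-hand sides are positive.

At $t_1$ the principal curvatures are $c_0/\sin\rho>\cot\rho$ and $\gamma/t_1>0$. So Lemma \ref{glue} attaches these cylinders to the quotient. After rescaling by $1/\phi(t_0)$, the new boundary is $\bigsqcup_C(Y_C,h_C)$, and its principal curvatures are at least
\[
-\phi'(t_0)=-c_0(t_0/t_1)^{\gamma^2}.
\]
Since $t_0\to0$ as $\epsilon\to0$, this exceeds $-\delta$ for small $\epsilon$.\qed

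\section*{Caps with bounded Ricci curvature}

The following statement assembles known Ricci-flat spaces.

\begin{thm}\label{thm:flat}
Let $k\ge2$ and $m=5$, or let $k=2$ and $m=3$. There are a closed orientable $m$-manifold $(Y,h)$, with $\pi_1(Y)$ cyclic, and compact manifolds $W^\pm$ with boundary $Y$, with the following properties.
\begin{itemize}
\item $W^-$ is simply connected, and $\pi_1(Y)$ surjects onto $\pi_1(W^+)\cong\ZZ/k\ZZ$.
\item Each of $W^\pm$ has metrics $g_i$ with $|\Ric|\le1$ which converge to the truncated cone $([0,1]\times Y,dr^2+r^2h)$, and which agree with the cone metric near the boundary, on a collar independent of $i$.
\end{itemize}
\end{thm}

\begin{proof}
It suffices to find two complete Ricci-flat manifolds with this topology which are smoothly asymptotic to the same cone. Indeed, their blow-downs converge smoothly to the Ricci-flat cone on $\{1/2\le r\le1\}$, and we can interpolate there with a fixed cut-off function.

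For $m=3$ we use the pair pointed out in \cite{Br}. It consists of the free $\ZZ/2\ZZ$ quotient of the Eguchi--Hanson space and the $A_3$ instanton \cite{Kr}. Their cross-sections $L(4,1)$ and $L(4,3)$ are isometric.

For $m=5$, let $V_t$ be the set of complex $2\times2$ matrices with determinant $t$. The variety $V_0$ is a Ricci-flat K\"ahler cone over $S^2\times S^3$. The manifold $V_1=SL_2(\CC)$ has a complete Ricci-flat metric asymptotic to it, equivariantly for $SU(2)\times SU(2)$ \cite{CO,St}. Let $\ZZ/k\ZZ$ act by left multiplication by $\mathrm{diag}(\zeta,\zeta^{-1})$, where $\zeta^k=1$. The action is free on $V_1$ and on $V_0\setminus\{0\}$, and it preserves the holomorphic volume form. We take for $Y$ the link of $V_0/(\ZZ/k\ZZ)$. The first manifold is $V_1/(\ZZ/k\ZZ)$.

Recording the line which contains the rows of a matrix gives the small resolution $\mathcal O(-1)^{\oplus2}\to V_0$. The group acts trivially on the base $\mathbb{CP}^1$ and by $\mathrm{diag}(\zeta,\zeta^{-1})$ on the fibres. We take the minimal resolution of the $A_{k-1}$ singularity in each fibre of the quotient. The result is a quasi-projective crepant resolution of $V_0/(\ZZ/k\ZZ)$. It is simply connected, being a bundle over $\mathbb{CP}^1$ with simply connected fibre. By a theorem of Goto \cite{Go} (see also \cite[Section 4]{CH}), every K\"ahler class on a crepant resolution of a Calabi--Yau cone with smooth link contains a complete Ricci-flat metric smoothly asymptotic to the cone. This gives the second manifold.
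\end{proof}

We refer to these $(W^\pm,g_i)$ as caps too.

\section*{Proofs of the main results}

\subsection*{Proof of Theorem \ref{C}}
Apply Theorem \ref{thm:susp}, with $q=n-4$, to the finitely many fillings of Theorem \ref{thm:lens}, using the same $c$ for all of them. The volumes are bounded below, since the metrics agree on a fixed open set. Rescaling by factors which tend to $1$ gives $\Ric\ge n-1$.\qed

\subsection*{Proof of Theorem \ref{B}}
We may assume $\Gamma\ne1$. Choose $c$ so that Theorem \ref{thm:susp}, with $q=0$, applies to all the fillings $W_C^\pm$ of Theorem \ref{thm:finite}. Rescale the caps so that their boundary metrics are $h_C$. Their principal curvatures are then $c\cos(\pi/3)=c/2$. Take $\Omega$ with $\delta=c/2$.

Given a normal subgroup $N\le\Gamma$, attach to $Y_C\subset\partial\Omega$ the cap $W_C^-$ if $C\le N$, and the cap $W_C^+$ otherwise. By the Seifert--van Kampen theorem, the resulting closed manifold has fundamental group $\Gamma/N$.

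The smoothing of Lemma \ref{glue} takes place where the metric depends neither on $i$ nor on $N$, so we can fix it once and for all. The Ricci curvatures and the volumes then have uniform positive lower bounds. The limit is $\Omega$ with cones attached, and it does not depend on $N$. A fixed rescaling gives $\Ric\ge n-1$.\qed

\subsection*{Proof of Theorem \ref{A}: necessity}
We recall the arguments of \cite{An,SW,PW}. Let $M_i\to X$ satisfy \eqref{bounds}. Suppose that a loop of length $l$ in $M_i$ has infinite order. Then $N$ translates of a Dirichlet domain lie in a ball of radius $D+Nl$ of the universal cover. So $Nv_0\le V(D+Nl)$ for every $N$, where $V(r)$ is the volume of a hyperbolic $r$-ball. Taking $N>V(2D)/v_0$ gives $l>D/N$.

The space $X$ is compact, and it is semi-locally simply connected by \cite{PW}. Hence there is $\delta>0$ such that loops of length at most $10\delta$ in $M_i$ have finite order, and loops of diameter at most $100\delta$ in $X$ are contractible. Let $N_i\le\pi_1(M_i)$ be generated by the classes which are freely homotopic to loops of length at most $10\delta$. This is a normal subgroup generated by elements of finite order.

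For large $i$, place $M_i$ and $X$ in a metric space at Hausdorff distance less than $\delta/10$. A loop in either space can be transferred to the other: cut it into arcs of diameter at most $\delta$, move the endpoints by at most $\delta/10$, and join them by minimizing geodesics. A change of these choices, or a finely triangulated homotopy of the loop, alters the result only by geodesic triangles of perimeter at most $10\delta$.

We thus get homomorphisms $\pi_1(M_i)\to\pi_1(X)$ and $\pi_1(X)\to\pi_1(M_i)/N_i$. The first one kills $N_i$, by the choice of $\delta$. A broken geodesic with edges shorter than $\delta/2$ can be transferred and then brought back to itself. Therefore $\pi_1(M_i)/N_i\cong\pi_1(X)$.\qed

\subsection*{Proof of Theorem \ref{A}: sufficiency}
\emph{Step 1: a common group.} Let $N_j$ be the kernel of $G_j\to Q$. Since $Q$ is finitely presented, $N_j$ is the normal closure of a finite set. By (ii), we can take for it a set $T_j$ of elements of finite order. Let $k\ge2$ be a common multiple of all these orders. If the kernels are generated by elements of order $2$, we can take $k=2$.

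Let $P\le G_1\times\dots\times G_\ell$ consist of the tuples whose entries have the same image in $Q$. It contains $N_1\times\dots\times N_\ell$. The projection $P\to G_j$ is onto, and its kernel $\prod_{l\ne j}N_l$ is the normal closure in $P$ of $\bigsqcup_{l\ne j}T_l$. Choose a finite set $S\subset P$ whose projections generate each $G_j$. Then $S$ and $T=\bigsqcup_jT_j$ generate $P$.

Let $F$ be the free group on $S\sqcup T$ and let $R=\ker(F\to P)$. The kernel of $F\to G_j$ is normally generated by $R$ and $\bigsqcup_{l\ne j}T_l$. As the $G_j$ are finitely presented, a finite subset $R_0\subset R$ can replace $R$ for every $j$. We may assume that $R_0$ contains $t^k$ for all $t\in T$. The finitely presented group $\Gamma=F/\langle\!\langle R_0\rangle\!\rangle$ then satisfies
\begin{equation}\label{groups}
\Gamma/\langle\!\langle T\setminus T_j\rangle\!\rangle\cong G_j,\qquad\Gamma/\langle\!\langle T\rangle\!\rangle\cong Q .
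\end{equation}

\emph{Step 2: the regular part.} Let $Y=L(k^2,k-1)$. Let $W^-$ and $W^+$ be the caps given by Theorems \ref{thm:lens} and \ref{thm:susp} for $d=1$ and $d=k$, with the same $c$. If $n\ge6$ or $k=2$, we take instead the manifold $Y$ and the caps $W^\pm$ of Theorem \ref{thm:flat}, with $m=3$ when $k=2$. Put $p=n-1-\dim Y\ge0$, and let $\TT^p$ be a flat torus.

Form the interior connected sum of one copy of $S^1\times S^{n-1}$ for each element of $S$ and one copy of $[0,1]\times Y\times\TT^p$ for each $t\in T$. Its fundamental group is a free product, which we map onto $\Gamma$ as follows. The circles $S^1$ go to the elements of $S$. In the summand labelled by $t$, a generator of $\pi_1(Y)$ goes to $t$ and $\pi_1(\TT^p)$ goes to $1$. This is well defined, because $t^k=1$ and $k$ divides $|\pi_1(Y)|$.

The kernel is normally generated by finitely many elements. The manifold is orientable and $n\ge4$, so we can kill them by surgeries on disjoint circles in the interior. We obtain a compact manifold $\Omega$ with $\pi_1(\Omega)=\Gamma$, which has two boundary components $Y\times\TT^p$ for each $t\in T$. Fix any metric on $\Omega$ which, near the boundary, smoothly continues the common metric of the products $W^\pm\times\TT^p$.

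\emph{Step 3: the sequences.} Fix $j$. To both boundary components labelled by $t$, attach $W^+\times\TT^p$ if $t\in T_j$, and $W^-\times\TT^p$ otherwise. The first choice adds only the relation $t^k=1$, which already holds. The second adds the relation $t=1$. By \eqref{groups}, the resulting closed manifold has fundamental group $G_j$.

Give the caps their metrics $g_i$. The Ricci curvatures are bounded below uniformly in $i$, and also above if the caps come from Theorem \ref{thm:flat}. The volumes are at least $\vol(\Omega)$. For every $j$, the sequence converges to the same compact space $X$, obtained from $\Omega$ by attaching the product of a truncated cone over $Y$ and $\TT^p$ to each boundary component. In particular the diameters are bounded. These cones kill every $t\in T$, so $\pi_1(X)\cong Q$ by \eqref{groups}. A fixed rescaling gives $\Ric\ge-(n-1)$, or $|\Ric|\le n-1$ in the two-sided case.\qed

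\begin{thebibliography}{99}
\bibitem{An} M.~T. Anderson, \emph{Short geodesics and gravitational instantons}, J. Differential Geom. 31 (1990), 265--275.
\bibitem{BB} A.~Bellati and I.~Bustamante, \emph{On the topological stability of K\"ahler--Einstein 4-manifolds}, arXiv:2610.05795.
\bibitem{Br} C.~Brena, \emph{Instability of the fundamental group for non-collapsed Ricci-limits}, arXiv:2505.17263.
\bibitem{Bu} B.~L. Burdick, \emph{Metrics of positive Ricci curvature on the connected sums of products with arbitrarily many spheres}, Ann. Global Anal. Geom. 58 (2020), 433--476.
\bibitem{CO} P.~Candelas and X.~de la Ossa, \emph{Comments on conifolds}, Nuclear Phys. B 342 (1990), 246--268.
\bibitem{Ch} J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973), 623--628.
\bibitem{CC} J.~Cheeger and T.~H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997), 406--480.
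\bibitem{CN} T.~H. Colding and A.~Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci curvature bounds and applications}, Geom. Funct. Anal. 23 (2013), 134--148.
\bibitem{CH} R.~J. Conlon and H.-J. Hein, \emph{Asymptotically conical Calabi--Yau manifolds, I}, Duke Math. J. 162 (2013), 2855--2902.
\bibitem{Da} R.~Davies, \emph{Quotients of the conifold in compact Calabi--Yau threefolds, and new topological transitions}, arXiv:0911.0708; \emph{Classification and properties of hyperconifold singularities and transitions}, arXiv:1309.6778.
\bibitem{Go} R.~Goto, \emph{Calabi--Yau structures and Einstein--Sasakian structures on crepant resolutions of isolated singularities}, J. Math. Soc. Japan 64 (2012), 1005--1052.
\bibitem{Ha} R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.
\bibitem{KW} V.~Kapovitch and B.~Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.
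\bibitem{Kr} P.~B. Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. 29 (1989), 665--683.
\bibitem{Ot} Y.~Otsu, \emph{On manifolds of positive Ricci curvature with large diameter}, Math. Z. 206 (1991), 255--264.
\bibitem{Pan} J.~Pan, \emph{Ricci curvature and fundamental groups of effective regular sets}, J. Math. Study 58 (2025), 3--21.
\bibitem{PW} J.~Pan and G.~Wei, \emph{Semi-local simple connectedness of non-collapsing Ricci limit spaces}, J. Eur. Math. Soc. 24 (2022), 4027--4062.
\bibitem{Pe} G.~Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in Comparison Geometry, MSRI Publ. 30 (1997), 157--163.
\bibitem{Re} P.~Reiser, \emph{Examples of tangent cones of non-collapsed Ricci limit spaces}, arXiv:2409.11954.
\bibitem{RW} P.~Reiser and D.~J. Wraith, \emph{A generalization of the Perelman gluing theorem and applications}, arXiv:2308.06996.
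\bibitem{SY} J.-P. Sha and D.~Yang, \emph{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. 33 (1991), 127--137.
\bibitem{Si} M.~Simon, \emph{Ricci flow of non-collapsed three manifolds whose Ricci curvature is bounded from below}, J. Reine Angew. Math. 662 (2012), 59--94.
\bibitem{SW} C.~Sormani and G.~Wei, \emph{Hausdorff convergence and universal covers}, Trans. Amer. Math. Soc. 353 (2001), 3585--3602.
\bibitem{St} M.~B. Stenzel, \emph{Ricci-flat metrics on the complexification of a compact rank one symmetric space}, Manuscripta Math. 80 (1993), 151--163.
\bibitem{Su} I.~\c{S}uvaina, \emph{ALE Ricci-flat K\"ahler metrics and deformations of quotient surface singularities}, Ann. Global Anal. Geom. 41 (2012), 109--123.
\bibitem{Wr} E.~P. Wright, \emph{Quotients of gravitational instantons}, Ann. Global Anal. Geom. 41 (2012), 91--108.
\bibitem{Zh} S.~Zhou, \emph{A family of $4$-manifolds with nonnegative Ricci curvature and prescribed asymptotic cone}, arXiv:2406.02279.
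\end{thebibliography}

\end{document}
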